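\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{trace}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[A Short Proof of the Mean-Field and Classical Limit]{A Short Proof of the Mean-Field and Classical Limit for Quantum Coulomb Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Golse and Paul derived the pressureless Euler-Poisson system from the quantum dynamics of $N$ particles with repulsive Coulomb interaction, in the limit $\frac1N+\hbar\to0$. This paper gives a short, self-contained proof of their theorem, under slightly weaker assumptions. Their argument takes Serfaty's commutator inequality as an input. Here that inequality is proved by completing a square. The reason is that, after a multiple of the Coulomb kernel has been added to it, the commutator kernel is a superposition of kernels that are both positive semidefinite and pointwise nonnegative.
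\end{abstract}

\maketitle

\section{Introduction}

For fixed $\hbar$, the large $N$ limit of the bosonic Schr\"odinger equation with Coulomb interaction is described by the Hartree equation \cite{ErdosYau,RodSchlein}. The joint limit $N\to\infty$, $\hbar\to0$ leads to the Vlasov equation when the interaction force is Lipschitz continuous \cite{GP17}. For the Coulomb force and nearly monokinetic initial data, Golse and Paul \cite{GP} proved that the joint limit is governed by the pressureless Euler-Poisson system, with no relation imposed between $N$ and $\hbar$. Their method is a quantum version of the modulated energy method \cite{Brenier,Duerinckx,Serfaty}. It has since been carried over to the quasineutral regime \cite{RosQuantum} and to magnetic fields \cite{BenPorat}.

The main difficulty is contained in an inequality of Serfaty \cite{Serfaty}, which \cite{GP} quotes. This inequality bounds the derivative of the modulated Coulomb energy of $N$ point charges along a Lipschitz vector field, called the commutator, by the modulated energy itself, up to an error that vanishes as $N\to\infty$. For smooth charge densities such a bound follows from an integration by parts with the Maxwell stress tensor. For point charges the self-energy is infinite and must be removed, and this destroys the positivity on which the bound relies.

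Two ways around this obstacle have been developed; see the survey \cite{RosSurvey}. One smears the charges, often on spheres whose radii depend on the distance to the nearest neighbor, and estimates the resulting change in the commutator \cite{LebleSerfaty,Serfaty,NRS,RS}. The recent extension \cite{LeeRose} to superpositions of Yukawa potentials follows this route. The other regularizes the potential \cite{BJW,HRS}. In particular, Hess-Childs, Rosenzweig and Serfaty \cite{HRS} truncate a representation of the potential as an average of Bessel kernels, and apply Kato-Ponce estimates to each of these. In both approaches one proves a commutator bound for the regularized object, and then controls the regularization error by showing that the modulated energy dominates the interaction of nearby particles.

In the present paper a sign argument replaces both of these steps. Let $E_x(z)$ be the gradient at $z$ of the potential of a unit charge placed at $x$. The Coulomb kernel is the integral in $z$ of $E_x\cdot E_y$. By scaling, it is also a constant multiple of the integral of $|E_x||E_y|$. The commutator kernel is the integral of $AE_x\cdot E_y$, for a bounded field $A$ of symmetric matrices. Serfaty's inequality is therefore a lower bound for the energy associated with kernels of the form
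$$
|E_x(z)||E_y(z)|+M(z)E_x(z)\cdot E_y(z)\,,\qquad 0\le M(z)\le I\,,
$$
integrated in $z$. For each $z$, this kernel in $(x,y)$ is pointwise nonnegative, so that pairs involving a particle close to $z$ can be discarded. It is also positive semidefinite, so that the remaining pairs form a square. The same computation shows that the modulated energy controls the particle density.

We also shorten the quantum part of the argument. The evolution of the modulated energy is computed on wave functions, without regularizing any operator. The limit of the Wigner transform is read off its Fourier transform, without appeal to the theory of Wigner measures \cite{LionsPaul}.

\section{Setting of the Problem. Main Result}

Set $V(x):=1/4\pi|x|$ on $\bR^3$, $D:=-i\nabla$, and $A\vee B:=AB+BA$. The letters $m,n$ label particles. The letters $k,l$ label Cartesian components, and only these are summed when repeated. If $A$ acts on $L^2(\bR^3)$, then $A^{(n)}$ is the same operator acting on the variable $x_n$ of $X_N=(x_1,\ldots,x_N)\in\bR^{3N}$. Inner products are antilinear in the first argument. For $N\ge2$, the Hamiltonian is
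$$
\scrH_N:=\sum_{n=1}^N-\tfrac12\hbar^2\Delta^{(n)}+\cV_N\,,\qquad\cV_N(X_N):=\frac1N\sum_{m<n}V(x_m-x_n)\,.
$$
We use two classical facts about it. By Hardy's inequality $\||x|^{-1}\psi\|_{L^2(\bR^3)}\le2\|\nabla\psi\|_{L^2(\bR^3)}$, multiplication by $V(x_m-x_n)$ is continuous from $H^1(\bR^{3N})$ to $L^2(\bR^{3N})$. By Kato's theorem \cite{Kato}, $\scrH_N$ is self-adjoint with domain $H^2(\bR^{3N})$. Consequently, for fixed $\hbar$ and $N$, the group $e^{-it\scrH_N/\hbar}$ is bounded on the form domain $H^1$, and its orbits starting in $H^2$ belong to $C(\bR;H^2)\cap C^1(\bR;L^2)$.

A density operator is an operator $R=\sum_j\lambda_j|\psi_j\ra\la\psi_j|$, where the $\psi_j$ are orthonormal, $\lambda_j>0$ and $\sum_j\lambda_j=1$. Its density function is $\sum_j\lambda_j|\psi_j|^2$. On $L^2(\bR^3)$, its Wigner transform is
$$
W_\hbar[R](x,\xi):=\tfrac1{(2\pi)^3}\int_{\bR^3}R(x+\tfrac12\hbar y,x-\tfrac12\hbar y)e^{-i\xi\cdot y}dy\,,
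$$
and for a bounded vector field $v$,
$$
\Tr(R^{1/2}|\hbar D-v|^2R^{1/2})=\sum_j\lambda_j\|(\hbar D-v)\psi_j\|^2_{L^2}\in[0,+\infty]\,.
$$
When this is finite, all the $\psi_j$ belong to $H^1$. The current of $R$, characterized by $\int\phi J_k=\frac12\Tr((\phi\vee\hbar D_k)R)$, is then $J=\sum_j\lambda_j\Re(\overline{\psi_j}\hbar D\psi_j)$. The first marginal of a density operator $R_N$ on $L^2(\bR^{3N})$ is defined by $\Tr(AR_{N:1})=\Tr(A^{(1)}R_N)$ for all bounded $A$.

The pressureless Euler-Poisson system is
\begin{equation}\label{EP}
\left\{
\begin{aligned}
&\partial_t\rho+\Div(\rho u)=0\,,&&\rho|_{t=0}=\rho^{in}\,,
\\
&\partial_tu+u\cdot\nabla u+\nabla\Phi=0\,,\quad\Phi:=V\star_x\rho\,,\qquad&&u|_{t=0}=u^{in}\,.
\end{aligned}
\right.
\end{equation}

\subsection{From the quantum dynamics to the Euler-Poisson system}

\begin{Thm}\label{T-Main}
Let $\rho^{in}$ be a probability density on $\bR^3$, and let $(\rho,u)$ be a solution of \eqref{EP} on $[0,T]$ such that $\rho$, $u$, $\nabla u$ and $\nabla^2u$ are bounded on $[0,T]\times\bR^3$. Let $R^{in}_\hbar$ be density operators on $L^2(\bR^3)$, with density functions $\rho^{in}_\hbar$, such that
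$$
\begin{aligned}
\alpha_\hbar&:=\Tr\big((R^{in}_\hbar)^{1/2}|\hbar D-u^{in}|^2(R^{in}_\hbar)^{1/2}\big)\to0\,,
\\
\beta_\hbar&:=\iint_{\bR^6}V(x-y)(\rho^{in}_\hbar-\rho^{in})(x)(\rho^{in}_\hbar-\rho^{in})(y)dxdy\to0
\end{aligned}
$$
as $\hbar\to0$. Set $R_{\hbar,N}(t):=e^{-it\scrH_N/\hbar}(R^{in}_\hbar)^{\otimes N}e^{it\scrH_N/\hbar}$, and let $\rho_{\hbar,N:1}(t)$ and $J_{\hbar,N:1}(t)$ be the density function and the current of its first marginal $R_{\hbar,N:1}(t)$.

Then, for each $t\in[0,T]$, as $\frac1N+\hbar\to0$,
\begin{gather}
\Tr\big(R_{\hbar,N:1}(t)^{1/2}|\hbar D-u(t,\cdot)|^2R_{\hbar,N:1}(t)^{1/2}\big)\to0\,,\label{CvKin}
\\
\rho_{\hbar,N:1}(t)\to\rho(t,\cdot)\quad\text{narrowly,}\label{CvRho}
\\
J_{\hbar,N:1}(t)\to\rho u(t,\cdot)\quad\text{narrowly,}\label{CvJ}
\\
W_\hbar[R_{\hbar,N:1}(t)]\to\rho(t,x)\delta(\xi-u(t,x))\quad\text{in }\cS'(\bR^3\times\bR^3)\,.\label{CvW}
\end{gather}
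\end{Thm}

Narrow convergence means convergence against all bounded continuous functions. Theorem \ref{T-Main} contains the main result of \cite{GP} (Theorem 2.2 of the arXiv version). That result has the same conclusions, and assumes in addition that $\rho^{in}$ and $\nabla u^{in}$ belong to $H^4$, that $\nabla^3u$ is bounded, and that $\Tr((R^{in}_\hbar)^{1/2}|\hbar D|^4(R^{in}_\hbar)^{1/2})$ is bounded uniformly in $\hbar$.

\smallskip
Section \ref{S-Propa} establishes a Gronwall estimate for the modulated energy; its Step 3 contains the new argument. Section \ref{S-Proof} deduces the four limits.

\section{The Propagation Estimate}\label{S-Propa}

We first record some elementary properties of $(\rho,u)$. Since $u$ is bounded and Lipschitz in $x$, the density $\rho(t,\cdot)$ is the image of $\rho^{in}$ under the flow of $u$. It is thus a probability density, bounded and weakly continuous in $t$ with values in $L^{4/3}\cap L^4$. As $V$ and $\nabla V$ belong to $L^{4/3}+L^4$, the functions $\Phi$ and $\nabla\Phi$ are bounded and continuous. By \eqref{EP}, $u$ is then Lipschitz in $(t,x)$, and $\nabla u$ is continuous because $\nabla^2u$ is bounded. Using \eqref{EP} again, together with $\partial_t\Phi=-\partial_kV\star(\rho u_k)$, we see that $u$ and $\Phi$ are of class $C^1$ in $(t,x)$, with bounded derivatives.

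To a vector field $v$ we associate the \emph{commutator kernel}
$$
\Gamma_v(x,y):=(v(x)-v(y))\cdot\nabla V(x-y)\,.
$$
The formula for $\partial_t\Phi$ and the continuity equation give
\begin{equation}\label{DtPhi}
(\partial_t+u\cdot\nabla)\Phi=\int\Gamma_u(\cdot,y)\rho(y)dy\,,\qquad\frac{d}{dt}\int\rho\Phi=\iint\Gamma_u(x,y)\rho(x)\rho(y)dxdy\,.
\end{equation}
Here and below, the variable $t$ is often omitted. For a symmetric kernel $\Gamma$ and distinct points $x_1,\ldots,x_N$, set
$$
F_N[\Gamma]:=\frac1{N^2}\sum_{m\ne n}\Gamma(x_m,x_n)-\frac2N\sum_{n}\int\Gamma(x_n,y)\rho(y)dy+\iint\Gamma(x,y)\rho(x)\rho(y)dxdy\,.
$$
This is a function of $(t,X_N)$ that depends linearly on $\Gamma$. Writing $V$ also for the kernel $V(x-y)$, we put
$$
F_N^+:=F_N[V]+\eps_N\,,\qquad\eps_N:=\frac{1+4\|\rho\|_{L^\infty([0,T]\times\bR^3)}}{\sqrt N}\,.
$$
Let $P:=\hbar D-u(t,\cdot)$, and let $\Psi(t)=e^{-it\scrH_N/\hbar}\Psi^{in}$ with $\Psi^{in}\in H^1$ and $\|\Psi^{in}\|_{L^2}=1$. Up to the constant $\eps_N$, the modulated energy of \cite{GP} is
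$$
\cE[\Psi](t):=\cK[\Psi](t)+\int_{\bR^{3N}}F_N^+|\Psi(t)|^2dX_N\,,\qquad\cK[\Psi](t):=\frac1N\sum_n\|P^{(n)}\Psi(t)\|^2_{L^2}\,.
$$

\subsection{Step 1: evolution of the modulated energy}

\begin{Lem}\label{L-DtE}
If $\Psi^{in}\in H^2$, then $\cE[\Psi]$ is differentiable on $[0,T]$, and
$$
\frac{d}{dt}\cE[\Psi]=\int_{\bR^{3N}}F_N[\Gamma_u]|\Psi|^2dX_N-\frac1N\sum_nQ_n\,,
$$
where $Q_n:=\Re\la P_l^{(n)}\Psi|(2(\partial_ku_l)P_k-i\hbar\Delta u_l)^{(n)}\Psi\ra$.
\end{Lem}

\begin{proof}
The operator
$$
B:=P_lP_l-|\hbar D|^2-2\Phi=-u_k\vee\hbar D_k+|u|^2-2\Phi
$$
is symmetric and of first order, and
\begin{equation}\label{Split}
\cE[\Psi]=\frac2N\la\Psi|\scrH_N\Psi\ra+\frac1N\sum_n\la\Psi|B^{(n)}\Psi\ra+\int\rho\Phi+\eps_N\,.
\end{equation}
The first term is constant in time. Since $\Psi\in C(\bR;H^2)\cap C^1(\bR;L^2)$,
\begin{equation}\label{Ehrenfest}
\frac{d}{dt}\la\Psi|B^{(n)}\Psi\ra=\la\Psi|(\partial_tB^{(n)})\Psi\ra-\frac2\hbar\Im\la\scrH_N\Psi|B^{(n)}\Psi\ra\,,
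\end{equation}
where $\partial_tB$ is the quadratic form on $H^1$ obtained by differentiating $u$ and $\Phi$. We claim that the right hand side of \eqref{Ehrenfest} equals
\begin{equation}\label{Claim}
2\int_{\bR^{3N}}\Big(u(x_n)\cdot\nabla_{x_n}\cV_N-\big((\partial_t+u\cdot\nabla)\Phi\big)(x_n)\Big)|\Psi|^2dX_N-Q_n\,.
\end{equation}
For fixed $t$, both expressions are continuous quadratic forms in $\Psi\in H^2$, by Hardy's inequality and $|\nabla V|=4\pi V^2$. It suffices therefore to compare them for $\Psi\in C_c^\infty(\bR^{3N})$.

One has $\Im(\overline\Psi B^{(n)}\Psi)=\hbar\Div_{x_n}(u(x_n)|\Psi|^2)$, and $\cV_N\in W^{1,1}_{loc}$. After an integration by parts, the contribution of $\cV_N$ to \eqref{Ehrenfest} is the first term in \eqref{Claim}.

The Laplacians $\Delta^{(m)}$ with $m\ne n$ commute with $B^{(n)}$. What remains of \eqref{Ehrenfest} is thus $\la\Psi|\mathfrak d(B)^{(n)}\Psi\ra$, where $\mathfrak d:=\partial_t+\frac i\hbar[\frac12|\hbar D|^2,\,\cdot\,]$. The map $\mathfrak d$ obeys the Leibniz rule and annihilates $\hbar D$. For a multiplication operator $f$,
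$$
\mathfrak d(f)=\partial_tf+\tfrac12\hbar D_k\vee\partial_kf=(\partial_t+u\cdot\nabla)f+\tfrac12P_k\vee\partial_kf\,.
$$
By \eqref{EP}, $\mathfrak d(P_l)=-\mathfrak d(u_l)=\partial_l\Phi-\frac12P_k\vee\partial_ku_l$. The two terms $P_l\vee\partial_l\Phi$ cancel in
$$
\mathfrak d(B)=P_l\vee\mathfrak d(P_l)-2\mathfrak d(\Phi)=-2(\partial_t+u\cdot\nabla)\Phi-\tfrac12P_l\vee(P_k\vee\partial_ku_l)\,.
$$
(All these operators map test functions into $H^{-1}$, since $u\in W^{2,\infty}$ and $\Phi\in W^{1,\infty}$.) Finally $P_k\vee\partial_ku_l=2(\partial_ku_l)P_k-i\hbar\Delta u_l$, so that the expectation of the last term is $-Q_n$. This proves the claim.

Since $\nabla V$ is odd,
$$
\frac2N\sum_nu(x_n)\cdot\nabla_{x_n}\cV_N=\frac1{N^2}\sum_{m\ne n}\Gamma_u(x_m,x_n)\,.
$$
Averaging \eqref{Claim} over $n$ and inserting \eqref{DtPhi} in the derivative of \eqref{Split}, we recognize the three terms of $F_N[\Gamma_u]$.
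\end{proof}

\subsection{Step 2: the kernels in terms of the electric field}

Set $E_x(z):=\nabla V(z-x)$. We shall need only two explicit integrals:
\begin{equation}\label{TwoInt}
\int_{|z-x|\le\eta}|E_x(z)|dz=\eta\,,\qquad\int_{|z-x|>\eta}|E_x(z)|^2dz=\frac1{4\pi\eta}\,.
\end{equation}

\begin{Lem}\label{L-Kernels}
There is a constant $\kappa\ge1$ such that, for all $x\ne y$,
\begin{equation}\label{GramV}
\int_{\bR^3}E_x\cdot E_y\,dz=V(x-y)\,,\qquad\int_{\bR^3}|E_x||E_y|\,dz=\kappa V(x-y)\,.
\end{equation}
If $v\in C^1(\bR^3;\bR^3)$ has bounded gradient and $A_v:=\nabla v+(\nabla v)^T-(\Div v)I$, then
\begin{equation}\label{GramK}
\int_{\bR^3}A_vE_x\cdot E_y\,dz=\Gamma_v(x,y)\,.
\end{equation}
\end{Lem}

\begin{proof}
The second integral in \eqref{GramV} converges. It is invariant under rigid motions of $(x,y)$ and homogeneous of degree $-1$, hence equal to $\kappa V(x-y)$ for some $\kappa$.

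Consider the stress tensor $S:=E_x\otimes E_y+E_y\otimes E_x-(E_x\cdot E_y)I\in L^1(\bR^3)$. Both fields are gradients, and near each point at least one of them is smooth. Hence, in the sense of distributions,
$$
\Div S=(\Div E_x)E_y+(\Div E_y)E_x=-\nabla V(x-y)(\delta_x-\delta_y)\,.
$$
Test this identity with $\chi(z/r)v(z)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. As $v$ grows at most linearly and $S$ is integrable, the term containing $\nabla\chi$ vanishes when $r\to\infty$. We obtain $\int\nabla v:S=\Gamma_v(x,y)$, which is \eqref{GramK}. For $v(z)=z$, one has $A_v=-I$ and $\Gamma_v=-V$. This gives the first identity in \eqref{GramV}, and therefore $\kappa\ge1$.
\end{proof}

\subsection{Step 3: completing the square}

Fix $t$ and distinct points $x_1,\ldots,x_N$. Set $\eta:=N^{-1/2}$ and
$$
G(z):=\frac1N\sum_{n\,:\,|z-x_n|>\eta}E_{x_n}(z)-\int E_y(z)\rho(y)dy\,.
$$

\begin{Lem}\label{L-Square}
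Let $M$ be a measurable field of symmetric $3\times3$ matrices with $0\le M\le I$, and let
$$
\Gamma(x,y):=\int_{\bR^3}\gamma_z(x,y)dz\,,\qquad\gamma_z(x,y):=|E_x(z)||E_y(z)|+M(z)E_x(z)\cdot E_y(z)\,.
$$
Then
$$
F_N[\Gamma]+\eps_N\ge\int_{\bR^3}MG\cdot G\,dz\ge0\,.
$$
\end{Lem}

\begin{proof}
Fix $z\notin\{x_1,\ldots,x_N\}$, and set $w(x):=(|E_x(z)|,M(z)^{1/2}E_x(z))\in\bR^4$. Then
\begin{equation}\label{Both}
0\le\gamma_z(x,y)=w(x)\cdot w(y)\le2|E_x(z)||E_y(z)|\,.
\end{equation}
With $w_n:=w(x_n)$ and $\bar w:=\int w(y)\rho(y)dy$,
$$
F_N[\gamma_z]=\frac1{N^2}\sum_{m\ne n}w_m\cdot w_n-\frac2N\sum_nw_n\cdot\bar w+|\bar w|^2\,.
$$
Call $n$ \emph{far} if $|z-x_n|>\eta$, and \emph{near} otherwise. By \eqref{Both}, the first sum can only decrease if we keep just the pairs of far indices. Completing the square,
$$
\begin{aligned}
F_N[\gamma_z]&\ge\Big|\frac1N\sum_{\text{far}}w_n-\bar w\Big|^2-\frac1{N^2}\sum_{\text{far}}|w_n|^2-\frac2N\sum_{\text{near}}w_n\cdot\bar w
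\\
&\ge M(z)G(z)\cdot G(z)-\frac2{N^2}\sum_{\text{far}}|E_{x_n}(z)|^2-\frac{4b}N\sum_{\text{near}}|E_{x_n}(z)|\,,
\end{aligned}
$$
where $b:=\sup_z\int|E_y(z)|\rho(y)dy$. In the second line we have kept the last three components of the square, and used the upper bound in \eqref{Both}. Splitting the integral defining $b$ at $|y-z|=1$ shows that $b\le\|\rho\|_{L^\infty}+\frac1{4\pi}$.

Now integrate in $z$. Since $\gamma_z\ge0$ and $\Gamma\le2\kappa V$, Tonelli's theorem applies to each term of $F_N[\gamma_z]$, and the left hand side becomes $F_N[\Gamma]$. By \eqref{TwoInt}, the two error terms contribute
$$
\frac1{2\pi N\eta}+4b\eta\le\eps_N\,.\qedhere
$$
\end{proof}

Everything we need to know about $F_N^+$ follows by choosing $M$. Set $C_0:=6\kappa+3$. Matrices are measured in the operator norm.

\begin{Prop}\label{P-Static}
One has $F_N^+\ge0$. For each $v\in C^1(\bR^3;\bR^3)$ with bounded gradient,
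\begin{equation}\label{Comm}
|F_N[\Gamma_v]|\le C_0\|\nabla v\|_{L^\infty}F_N^+\,,
\end{equation}
and for each $\phi\in C_c^\infty(\bR^3)$,
\begin{equation}\label{Coer}
\Big|\frac1N\sum_n\phi(x_n)-\int\phi\rho\Big|\le\|\nabla\phi\|_{L^2}\sqrt{C_0F_N^+}+\frac{\|\nabla\phi\|_{L^\infty}}{\sqrt N}\,.
\end{equation}
\end{Prop}

\begin{proof}
For $M=I$, one has $\Gamma=(\kappa+1)V$ by \eqref{GramV}. Lemma \ref{L-Square} gives $\|G\|_{L^2}^2\le(\kappa+1)F_N^+$, and in particular $F_N^+\ge0$. Since $\phi(x)=\int\nabla\phi\cdot E_x\,dz$,
$$
\frac1N\sum_n\phi(x_n)-\int\phi\rho=\int\nabla\phi\cdot G\,dz+\frac1N\sum_n\int_{|z-x_n|\le\eta}\nabla\phi\cdot E_{x_n}dz\,,
$$
and \eqref{Coer} follows from the Cauchy-Schwarz inequality and \eqref{TwoInt}.

To prove \eqref{Comm}, we may assume that $\|\nabla v\|_{L^\infty}=1$. If $s_1,s_2,s_3\in[-1,1]$ are the eigenvalues of the symmetric part of $\nabla v$, those of $A_v$ are $s_1-s_2-s_3$ and its cyclic permutations. Hence $M:=\frac12I\mp\frac16A_v$ satisfies $0\le M\le I$. For this choice, $\Gamma=(\kappa+\frac12)V\mp\frac16\Gamma_v$ by Lemma \ref{L-Kernels}, and Lemma \ref{L-Square} reads
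$$
\pm F_N[\Gamma_v]\le(6\kappa+3)F_N[V]+6\eps_N\le C_0F_N^+\,.\qedhere
$$
\end{proof}

\noindent
\textbf{Remarks.}

\smallskip\noindent
(1) Inequality \eqref{Comm} is Serfaty's inequality \cite{Serfaty}, with an error of order $N^{-1/2}$. The version quoted in \cite{GP} has an error of order $N^{-1/3}$. The optimal order is $N^{-2/3}$ \cite{RS,HRS}; the argument above does not reach it, and Theorem \ref{T-Main} does not require it.

\smallskip\noindent
(2) Several ingredients are borrowed. The use of the stress tensor in this context is that of \cite{LebleSerfaty,Duerinckx,Serfaty}, and $G$ is the truncated field of \cite{RougerieSerfaty}. Bounding a Coulomb energy from below by discarding a nonnegative short range part and completing a square goes back to Onsager \cite{Onsager}. It is also the usual way of exploiting the Fefferman-de la Llave formula \cite{FdlL}, and it is how the modulated energy itself is bounded from below in \cite{GP,HRS}. What we have not found in the literature is the addition of $|E_x||E_y|$ to the stress tensor. This term only changes a constant, by \eqref{GramV}, but it makes the integrand nonnegative, so that Onsager's argument applies to the commutator as well.

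\smallskip\noindent
(3) Lemma \ref{L-DtE} is the identity of \cite[Proposition 3.4]{GP}, written for wave functions. There the term containing $\Delta u$ is integrated by parts once more, which is why three derivatives of $u$ are assumed bounded. The idea of integrating a pointwise inequality such as \eqref{Comm} against the $N$-particle density, used in the next step, is also from \cite{GP}.

\subsection{Step 4: the Gronwall inequality}

Set $L:=\|\nabla u\|_{L^\infty}$ and $\Lambda:=1+C_0L$. The sup norms are now taken over $[0,T]\times\bR^3$.

\begin{Prop}\label{P-Propa}
For each $\Psi^{in}\in H^1(\bR^{3N})$ with $\|\Psi^{in}\|_{L^2}=1$ and each $t\in[0,T]$,
$$
\cE[\Psi](t)\le e^{\Lambda t}\big(\cE[\Psi](0)+\hbar^2\|\Delta u\|^2_{L^\infty}\big)\,.
$$
\end{Prop}

\begin{proof}
Assume first that $\Psi^{in}\in H^2$. By the Cauchy-Schwarz inequality,
$$
\frac1N\sum_n|Q_n|\le2L\cK[\Psi]+\hbar\|\Delta u\|_{L^\infty}\cK[\Psi]^{1/2}\le\Lambda\cK[\Psi]+\hbar^2\|\Delta u\|_{L^\infty}^2\,.
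$$
By Proposition \ref{P-Static}, $|F_N[\Gamma_u]|\le\Lambda F_N^+$ for a.e. $X_N$. Lemma \ref{L-DtE} therefore gives
$$
\frac{d}{dt}\cE[\Psi]\le\Lambda\cE[\Psi]+\hbar^2\|\Delta u\|^2_{L^\infty}\,,
$$
and the bound follows because $\Lambda\ge1$. For fixed $\hbar$, $N$ and $t$, both sides of the bound are continuous functions of $\Psi^{in}$ for the $H^1$ norm. The general case follows by density.
\end{proof}

\section{Proof of Theorem \ref{T-Main}}\label{S-Proof}

\subsection{Step 1: vanishing of the modulated energy and proof of \eqref{CvKin}}

Take $\hbar$ small enough that $\alpha_\hbar<\infty$. Then $(R^{in}_\hbar)^{\otimes N}=\sum_j\mu_j|\Psi_j^{in}\ra\la\Psi_j^{in}|$, where each $\Psi_j^{in}$ is a tensor product of eigenfunctions of $R^{in}_\hbar$ and belongs to $H^1$. The operator $R_{\hbar,N}(t)=\sum_j\mu_j|\Psi_j(t)\ra\la\Psi_j(t)|$ commutes with the permutations of the particles. Denote its density function by $\rho_{\hbar,N}(t)$. By monotone convergence, applied to the spectral truncations of the operators $P_l^2$, the sum $\cK_{\hbar,N}(t):=\sum_j\mu_j\cK[\Psi_j](t)$ is the trace in \eqref{CvKin}. Thus
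$$
\sum_j\mu_j\cE[\Psi_j](t)=\cK_{\hbar,N}(t)+\cF_{\hbar,N}(t)\,,\qquad\cF_{\hbar,N}(t):=\int_{\bR^{3N}}F_N^+\rho_{\hbar,N}(t)dX_N\ge0\,.
$$
At $t=0$, one has $\cK_{\hbar,N}(0)=\alpha_\hbar$ and $\rho_{\hbar,N}(0)=(\rho^{in}_\hbar)^{\otimes N}$, so that
$$
\cF_{\hbar,N}(0)=\beta_\hbar+\eps_N-\frac1N\iint V(x-y)\rho^{in}_\hbar(x)\rho^{in}_\hbar(y)dxdy\le\beta_\hbar+\eps_N\,.
$$
(The integrals converge absolutely by Hardy's inequality.) Applying Proposition \ref{P-Propa} to each $\Psi_j$ and summing, we find that, for all $t\in[0,T]$,
\begin{equation}\label{Rate}
\cK_{\hbar,N}(t)+\cF_{\hbar,N}(t)\le e^{\Lambda T}\big(\alpha_\hbar+\beta_\hbar+\eps_N+\hbar^2\|\Delta u\|_{L^\infty}^2\big)\,.
\end{equation}
Both terms on the left are nonnegative, so both tend to $0$ as $\frac1N+\hbar\to0$. This proves \eqref{CvKin}. From now on, $t$ is fixed.

\subsection{Step 2: proof of \eqref{CvRho}}

Integrate \eqref{Coer} against the symmetric probability density $\rho_{\hbar,N}$. By Jensen's inequality, for each $\phi\in C_c^\infty(\bR^3)$,
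$$
\Big|\int\phi\,(\rho_{\hbar,N:1}-\rho)\Big|\le\|\nabla\phi\|_{L^2}\sqrt{C_0\cF_{\hbar,N}}+\frac{\|\nabla\phi\|_{L^\infty}}{\sqrt N}\to0\,.
$$
Since $\rho_{\hbar,N:1}$ and $\rho$ are probability densities, the convergence is narrow.

\subsection{Step 3: proof of \eqref{CvJ}}

Write $R_{\hbar,N:1}=\sum_j\lambda_j|\psi_j\ra\la\psi_j|$, so that $\cK_{\hbar,N}=\sum_j\lambda_j\|P\psi_j\|^2_{L^2}$. As in \cite{GP}, the Cauchy-Schwarz inequality gives
$$
\|J_{\hbar,N:1}-\rho_{\hbar,N:1}u\|_{L^1}=\Big\|\sum_j\lambda_j\Re(\overline{\psi_j}P\psi_j)\Big\|_{L^1}\le\cK_{\hbar,N}^{1/2}\to0\,.
$$
Since $u$ is bounded and continuous, \eqref{CvJ} follows from \eqref{CvRho}.

\subsection{Step 4: proof of \eqref{CvW}}

By the definition of $W_\hbar$, and since $e^{iq\cdot\hbar D}\psi=\psi(\cdot+\hbar q)$, the Fourier transform of $W_\hbar[R_{\hbar,N:1}]$ with kernel $e^{i(p\cdot x+q\cdot\xi)}$ is
$$
\widehat W(p,q)=e^{i\hbar p\cdot q/2}\sum_j\lambda_j\la\psi_j|e^{ip\cdot x}e^{iq\cdot\hbar D}\psi_j\ra\,.
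$$
In particular $|\widehat W|\le1$. For $\psi\in H^1$, differentiating $e^{i(1-s)q\cdot\hbar D}e^{isq\cdot u}\psi$ in $s$ shows that
$$
e^{iq\cdot\hbar D}\psi-e^{iq\cdot u}\psi=i\int_0^1e^{i(1-s)q\cdot\hbar D}e^{isq\cdot u}\big(q\cdot P+s\hbar q_kq_l\partial_ku_l\big)\psi\,ds\,.
$$
The $L^2$ norm of the right hand side is at most $|q|\|P\psi\|_{L^2}+\frac12\hbar L|q|^2\|\psi\|_{L^2}$. Therefore
$$
\Big|e^{-i\hbar p\cdot q/2}\widehat W(p,q)-\int e^{i(p\cdot x+q\cdot u(x))}\rho_{\hbar,N:1}(x)dx\Big|\le|q|\cK_{\hbar,N}^{1/2}+\tfrac12\hbar L|q|^2\,.
$$
By \eqref{CvKin} and \eqref{CvRho}, $\widehat W(p,q)$ converges pointwise to $\int e^{i(p\cdot x+q\cdot u(x))}\rho(x)dx$, which is the Fourier transform of $\rho(x)\delta(\xi-u(x))$. By dominated convergence, the limit also holds in $\cS'(\bR^6)$. Inverting the Fourier transform gives \eqref{CvW}, and Theorem \ref{T-Main} is proved. \qed

\begin{thebibliography}{99}

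\bibitem{BenPorat}
I. Ben Porat, \textit{From magnetized Coulombic quantum dynamics to magnetized fluids}, arXiv:2608.18476.

\bibitem{Brenier}
Y. Brenier, \textit{Convergence of the Vlasov-Poisson system to the incompressible Euler equations}, Comm. Partial Differential Equations \textbf{25} (2000), 737--754.

\bibitem{BJW}
D. Bresch, P.-E. Jabin, Z. Wang, \textit{Modulated free energy and mean field limit}, S\'eminaire Laurent Schwartz, EDP et applications (2019--2020).

\bibitem{Duerinckx}
M. Duerinckx, \textit{Mean-field limits for some Riesz interaction gradient flows}, SIAM J. Math. Anal. \textbf{48} (2016), 2269--2300.

\bibitem{ErdosYau}
L. Erd\H os, H.-T. Yau, \textit{Derivation of the nonlinear Schr\"odinger equation from a many body Coulomb system}, Adv. Theor. Math. Phys. \textbf{5} (2001), 1169--1205.

\bibitem{FdlL}
C. Fefferman, R. de la Llave, \textit{Relativistic stability of matter I}, Rev. Mat. Iberoamericana \textbf{2} (1986), 119--213.

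\bibitem{GP17}
F. Golse, T. Paul, \textit{The Schr\"odinger equation in the mean-field and semiclassical regime}, Arch. Ration. Mech. Anal. \textbf{223} (2017), 57--94.

\bibitem{GP}
F. Golse, T. Paul, \textit{Mean-field and classical limit for the $N$-body quantum dynamics with Coulomb interaction}, Comm. Pure Appl. Math. \textbf{75} (2022), 1332--1376. Statement numbers refer to arXiv:1912.06750.

\bibitem{HRS}
E. Hess-Childs, M. Rosenzweig, S. Serfaty, \textit{A sharp commutator estimate for all Riesz modulated energies}, arXiv:2511.13461.

\bibitem{Kato}
T. Kato, \textit{Fundamental properties of Hamiltonian operators of Schr\"odinger type}, Trans. Amer. Math. Soc. \textbf{70} (1951), 195--211.

\bibitem{LebleSerfaty}
T. Lebl\'e, S. Serfaty, \textit{Fluctuations of two dimensional Coulomb gases}, Geom. Funct. Anal. \textbf{28} (2018), 443--508.

\bibitem{LeeRose}
D. Lee, A. Rose, \textit{First-order commutator estimates for K\"all\'en-Lehmann type kernels}, arXiv:2612.16556.

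\bibitem{LionsPaul}
P.-L. Lions, T. Paul, \textit{Sur les mesures de Wigner}, Rev. Mat. Iberoamericana \textbf{9} (1993), 553--618.

\bibitem{NRS}
Q. H. Nguyen, M. Rosenzweig, S. Serfaty, \textit{Mean-field limits of Riesz-type singular flows}, Ars Inven. Anal. (2022), arXiv:2107.02592.

\bibitem{Onsager}
L. Onsager, \textit{Electrostatic interaction of molecules}, J. Phys. Chem. \textbf{43} (1939), 189--196.

\bibitem{RodSchlein}
I. Rodnianski, B. Schlein, \textit{Quantum fluctuations and rate of convergence towards mean field dynamics}, Comm. Math. Phys. \textbf{291} (2009), 31--61.

\bibitem{RosQuantum}
M. Rosenzweig, \textit{From quantum many-body systems to ideal fluids}, arXiv:2110.04195.

\bibitem{RosSurvey}
M. Rosenzweig, \textit{Commutators, mean-field, and supercritical mean-field limits for Coulomb/Riesz gases}, arXiv:2603.02169.

\bibitem{RS}
M. Rosenzweig, S. Serfaty, \textit{Sharp commutator estimates of all order for Coulomb and Riesz modulated energies}, Comm. Pure Appl. Math. \textbf{79} (2026), 207--292.

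\bibitem{RougerieSerfaty}
N. Rougerie, S. Serfaty, \textit{Higher-dimensional Coulomb gases and renormalized energy functionals}, Comm. Pure Appl. Math. \textbf{69} (2016), 519--605.

\bibitem{Serfaty}
S. Serfaty, \textit{Mean field limit for Coulomb-type flows}, with an appendix by M. Duerinckx and S. Serfaty, Duke Math. J. \textbf{169} (2020), 2887--2935.

\end{thebibliography}

\end{document}
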